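\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}[2]{\langle #1,#2\rangle}
\newcommand{\fine}{\hfill$\Box$\bigskip}

\begin{document}

\title{Homotopy type of the matching complexes of grids with three rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

{\small {\bf Abstract.}
We determine the homotopy type of the matching complex of the $3\times n$
grid graph. For every $n\geq 1$ it is a wedge of spheres, the dimensions that
occur are $n-1,\dots,n-1+\lfloor n/10\rfloor$, and the spheres are counted by
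an explicit rational function. In particular a conjecture of Chauhan, Sharma
and Shukla holds if and only if $n\leq 9$.}

\bigskip

\section{Introduction}

Let $G$ be a finite graph. A matching of $G$ is a set of pairwise disjoint
edges, and

{\em the matching complex $M(G)$ is the simplicial complex whose vertices are
the edges of $G$ and whose simplexes are the matchings of $G$.}

(So $M(G)$ is the independence complex of the line graph of $G$, and its
reduced Euler characteristic is, up to sign, the monomer--dimer partition
function of $G$ at $-1$.)

We are concerned with the grid graph $G_{m\times n}$, the cartesian product
of the paths with $m$ and $n$ vertices. The topology of $M(G_{m\times n})$ was
studied by Jonsson \cite{J}, who gave bounds on its connectivity. The homotopy
type has been determined for grids with at most two rows.

\medskip

{\it Case $m=1$}, i.e.\ the case of a path:

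\begin{theorem} ({\bf Kozlov}) \cite{K}.
The complex $M(G_{1\times n})$ is contractible if $n\equiv 2 \pmod 3$, and
homotopy equivalent to $S^{\lfloor n/3\rfloor-1}$ otherwise.
\end{theorem}

{\it Case $m=2$}, whose homology was studied by Braun and Hough \cite{B-H}:

\begin{theorem} ({\bf Matsushita}) \cite{M}.
The complex $M(G_{2\times n})$ is homotopy equivalent to a wedge of spheres.
\end{theorem}

{\it Case $m=3$}. Goyal, Shukla and Singh \cite{G-S-S} stated that
$M(G_{3\times n})$ is a wedge of spheres as well. As reported in \cite{C-S-S},
their proof has a gap and the problem remained open. The authors of
\cite{C-S-S} determine the connectivity of $M(G_{3\times n})$, compute its
homology for $n\leq 9$, and propose the following answer.

\begin{conjecture} \label{conj} ({\bf Chauhan-Sharma-Shukla})
\cite[Conjecture 4.1]{C-S-S}.
For every $n\geq1$ the complex $M(G_{3\times n})$ is homotopy equivalent to a
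wedge of spheres of dimension $n-1$.
\end{conjecture}

Write $G_n=G_{3\times n}$ and set
\[ U=\frac{t^2+t^3}{(1-t)(1-t^3)},\qquad W=\frac{1+t^2}{(1-t)(1-t^3)}. \]
Our result is the following.

\begin{theorem} \label{main}
Define the integers $b_{n,j}$ by
\begin{equation} \label{gf}
\sum_{n,j\geq 0} b_{n,j}\,t^nq^j=
\frac{W\,\bigl(1-t-t^3+2tU(1-t+t^4)\bigr)}{1-t-t^3-2q\,t^6U^2(1+2U)} .
\end{equation}
For every $n\geq 1$ the complex $M(G_n)$ is homotopy equivalent to a wedge of
spheres, with $b_{n,j}$ spheres of dimension $n-1+j$ for each $j\geq0$ and no
others. Moreover $b_{n,j}\neq 0$ if and only if $j\leq n/10$.
\end{theorem}

The first values are
\[
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
b_{n,0}&1&2&5&9&16&31&55&94&163&273&444&717\\
b_{n,1}&0&0&0&0&0&0&0&0&0&2&12&44
\end{array}
\]

\begin{corollary}
The homology of $M(G_n)$ is torsion free for every $n$. The assertion of
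Conjecture \ref{conj} is true for $n\leq 9$ and false for every $n\geq 10$.
\end{corollary}

As in \cite{M} and \cite{G-S-S}, we argue by recursion on the number of
columns. Instead of a finite list of auxiliary graphs we use diagrams of
spectra, on which the addition of a column acts as an exact functor. We split
the iterates of this functor into members of three infinite families. The case
$m\geq 4$ is not treated.

\section{A preliminary proposition}

The next statement allows us to work stably.

\begin{proposition} \label{desusp}
Let $n\geq 2$. Suppose that the suspension spectrum $\Sigma^\infty M(G_n)$ is
a finite wedge of spheres with dimensions between $n-1$ and $2n-3$. Then
$M(G_n)$ is homotopy equivalent to the corresponding wedge of spheres.
\end{proposition}

{\em Proof.}
The facets of $M(G_2)$ are two edges and three triangles, no two of which
share an edge. Thus $M(G_2)$ collapses to a connected graph and the statement
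is clear.

Let $n\geq 3$. We first check that $M(G_n)$ is simply connected. If a graph
$H$ contains a path with five edges, then $M(H)$ is connected: the matching
complex of the path is connected, and any edge of $H$ meets at most four of
the five edges. Call $a_i,b_i,c_i$ the vertices of the $i$-th column of $G_n$,
in this order. If we remove the edges
\[ e_1=b_1c_1,\qquad e_2=b_1b_2,\qquad e_3=a_1a_2, \]
the matching complex becomes a cone with apex $a_1b_1$. Put back
$e_1,e_2,e_3$, in this order. At the $i$-th step we glue a cone over $M(H_i)$,
where $H_i$ consists of the edges already present and disjoint from $e_i$. The
graphs $H_1,H_2,H_3$ contain respectively the paths
\[ a_2b_2c_2c_3b_3a_3,\qquad c_1c_2c_3b_3a_3a_2,\qquad b_1c_1c_2c_3b_3a_3 . \]
So $M(G_n)$ is simply connected by van Kampen's theorem.

By Hurewicz's theorem $M(G_n)$ is then $(n-2)$-connected. By Freudenthal's
theorem the map $\pi_kM(G_n)\to\pi_k\Sigma^\infty M(G_n)$ is onto for
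$k\leq 2n-3$. Hence the stable equivalence is induced by a map from the wedge
of spheres to $M(G_n)$. This map is a homology isomorphism between simply
connected complexes, so it is a homotopy equivalence (see
\cite[Chapter 4]{H} for these theorems).
\fine

\section{Recalls on arrows and cubes of spectra}

We work in the stable $\infty$-categories of spectra and of diagrams of
spectra \cite[Chapter 1]{L}. We write $\Sp$ for the sphere spectrum and
$F(X,Y)$ for the mapping spectrum. The functor $F$ is exact in both variables,
and $\pi_kF(X,Y)$ is the group of homotopy classes of maps $\Sigma^kX\to Y$.
About the stable stems we need only $\pi_0\Sp=\Z$ and $\pi_{-1}\Sp=0$.

An {\em arrow} is a map of spectra $A=(A_1\to A_0)$. Its rotation is the arrow
\[ \rho A=\bigl(A_0\to {\rm cofibre}(A_1\to A_0)\bigr). \]
The functor $\rho$ is an autoequivalence of the category of arrows, and
$\rho^3\simeq\Sigma$. (It is the simplest reflection functor, see \cite{G-S}.)
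Let $x_0=(0\to\Sp)$ and $x_i=\rho^ix_0$ for $i\in\Z$. Thus
\[ x_1=(\Sp\stackrel{\rm id}{\to}\Sp),\qquad x_2=(\Sp\to0),\qquad
x_{i+3}=\Sigma x_i, \]
and $F(x_0,A)=A_0$, $F(x_1,A)=A_1$. The following three facts are evident for
$i=0$, and follow in general by applying $\rho^i$. There is a cofibre sequence
\begin{equation} \label{tri}
x_i\to x_{i+1}\to x_{i+2}.
\end{equation}
We have
\begin{equation} \label{hom}
F(x_i,x_j)=\left\{\begin{array}{ll}\Sigma^k\Sp&\mbox{if }j-i=3k\mbox{ or }3k+1,\\
0&\mbox{if }j-i=3k+2.\end{array}\right.
\end{equation}
Finally,
\begin{equation} \label{ev}
\mbox{if }F(x_{i+1},A)=0,\mbox{ the evaluation }x_i\wedge F(x_i,A)\to A
\mbox{ is an equivalence.}
\end{equation}

A {\em cube} $C$ is a diagram of spectra $C(S)$, $S\subset\{1,2,3\}$, with
maps $C(\tilde S)\to C(S)$ for $S\subset\tilde S$. A cube can be rotated in each
of the three directions, and this gives commuting autoequivalences
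$\rho_1,\rho_2,\rho_3$. For $\alpha=(i,j,k)\in\Z^3$ we denote by
$[\alpha]=[i,j,k]$ the external smash product $x_i\boxtimes x_j\boxtimes x_k$.
Since $F([0,0,0],C)=C(\emptyset)$, by rotating we get
\begin{equation} \label{kun}
F([\alpha],[\beta])=F(x_{\alpha_1},x_{\beta_1})\wedge
F(x_{\alpha_2},x_{\beta_2})\wedge F(x_{\alpha_3},x_{\beta_3}).
\end{equation}
If $\beta-\alpha\in\{0,1\}^3$, this spectrum is $\Sp$, and its $\pi_0$ is
generated by the external product of identities and of maps $x_i\to x_{i+1}$
from (\ref{tri}). We call this map {\em standard}. Clearly:

\medskip

$(\ast)$ {\em if $\alpha\leq\beta\leq\gamma\leq\alpha+(1,1,1)$ coordinatewise,
the composite of the standard maps $[\alpha]\to[\beta]\to[\gamma]$ is the
standard map.}

\medskip

(With complexes of vector spaces in place of spectra, cubes are closely related
to sheaves on the weighted projective line of type $(3,3,3)$, see \cite{K-L-M}.
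The families below imitate repeated extensions of a line bundle by simple
sheaves. We will not need this relation.)

\section{Proof of Theorem \ref{main}}

\begin{notation} \rm
$\bullet$ $rC$ is the wedge of $r$ copies of the cube $C$.

$\bullet$ $C'$ is the mirror image of $C$, obtained by exchanging the
directions $1$ and $3$.

$\bullet$ $p_y=[0,0,y]$ for $y\in\Z$. Thus $p_y'=[y,0,0]$, $p_0'=p_0$ and
$p_2=\Sigma p_{-1}$. Moreover $g=[0,1,0]$.

$\bullet$ $\tau=\Sigma^{-1}\rho_1\rho_2\rho_3$. Thus $\tau^3\simeq{\rm id}$ and
$\tau[i,j,k]=\Sigma^{-1}[i+1,j+1,k+1]$.

$\bullet$ $w_k=\lfloor 2k/3\rfloor+1$ for $k\in\Z$. Thus $w_{k+3}=w_k+2$ and
\[ \sum_{k\geq0}w_kt^k=W,\qquad \sum_{k\geq0}(w_k-1)t^k=U. \]
\end{notation}

For a cube $C$ let $C^{12}$ be the arrow $C(\{1,2,3\})\to C(\{1,2\})$. The
functor $C\mapsto C^{12}$ is right adjoint to
$A\mapsto x_1\boxtimes x_1\boxtimes A$, so we have natural maps
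\[ P(C):=x_0\boxtimes x_0\boxtimes C^{12}\longrightarrow
x_1\boxtimes x_1\boxtimes C^{12}\longrightarrow C. \]
Explicitly, $P(C)(S)=0$ if $S$ meets $\{1,2\}$; otherwise the composite at $S$
is the map $C(S\cup\{1,2\})\to C(S)$ of the cube. Let $P'(C)\to C$ be the
analogous map for the pair $\{2,3\}$.

\begin{notation} \rm
For a cube $B$, let $TB$ be the cofibre of $P(\tau B)\vee P'(\tau B)\to\tau B$.
\end{notation}

The functor $T$ commutes with wedges, suspensions and mirror images. The
theorem rests on two propositions.

\begin{proposition} \label{step1}
For every $n\geq1$ we have
$\Sigma^\infty M(G_n)\simeq\Sigma^{n-1}F(p_0,T^np_0)$.
\end{proposition}

\begin{proposition} \label{step2}
There are cubes $A_k$, $E_k$, $D_k$ $(k\geq0)$ with the following properties.

a) $A_0=p_0$, $\;F(p_0,A_k)\simeq w_k\Sp$ and
\[ TA_k\simeq A_{k+1}\vee(w_k-1)(p_1\vee p_1'). \]

b) $E_0=p_{-1}$, $\;F(p_0,E_k)\simeq0$ and
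\[ TE_k\simeq E_{k+1}\vee(w_k-1)p_0. \]

c) $D_0=p_1$; the spectrum $F(p_0,D_k)$ is $\Sp,0,\Sp$ for $k=0,1,2$
respectively and $w_{k-3}\Sp$ for $k\geq3$; and
\[ TD_0\simeq D_1\vee p_1',\quad TD_1\simeq D_2,\quad
TD_2\simeq D_3\vee p_1,\quad TD_3\simeq D_4\vee p_2, \]
\[ TD_k\simeq D_{k+1}\vee(w_{k-3}-1)(p_2\vee p_2')\qquad\mbox{for }k\geq4. \]
\end{proposition}

Let us deduce the theorem from them.

\bigskip

{\it Proof of Thm.\ \ref{main}.}
By iterating a) we get
\[ T^np_0\simeq A_n\vee\bigvee_{k=0}^{n-1}(w_k-1)\,T^{n-k-1}(p_1\vee p_1'), \]
and b), c) give similar formulas for $T^np_{-1}$ and $T^np_1$. Recall that
$p_2=\Sigma p_{-1}$, and note that $F(p_0,T^np_y')\simeq F(p_0,T^np_y)$. By
induction on $n$, all the spectra $F(p_0,T^np_y)$, $y=0,1,2$, are finite wedges
of spheres of nonnegative dimension. Let $f_y$ be the series in which the
coefficient of $t^nq^j$ is the number of $j$-dimensional spheres in
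$F(p_0,T^np_y)$. The three formulas say that
\begin{align*}
f_0&=W+2tUf_1,\\
f_2&=q\,tUf_0,\\
f_1&=1+t^2+t^3W+(t+t^3)f_1+t^4(1+2U)f_2 .
\end{align*}
Eliminating $f_1$ and $f_2$ we find $f_0=N+qRf_0$, where
\[ N=W+\frac{2tU(1+t^2+t^3W)}{1-t-t^3},\qquad
R=\frac{2t^6U^2(1+2U)}{1-t-t^3}. \]
Since $1+t^2+t^3W=(1-t+t^4)W$, the series $f_0=N/(1-qR)$ is the one in
(\ref{gf}).

The coefficient of $q^j$ in $f_0$ is $NR^j$. All the coefficients of $N$ are
positive, and $R=2t^{10}+\cdots$ has nonnegative coefficients. Hence
$b_{n,j}\neq0$ iff $n\geq10j$.

By Prop.\ \ref{step1}, $\Sigma^\infty M(G_n)$ is a wedge with $b_{n,j}$ spheres
of dimension $n-1+j$. For $n\geq2$ we have $\lfloor n/10\rfloor\leq n-2$, and
we conclude by Prop.\ \ref{desusp}. The complex $M(G_1)$ consists of two
points, in accordance with $b_{1,0}=1$.
\fine

It remains to prove the two propositions. The first one is a functorial form of
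the usual cofibre sequence of link and deletion (see for instance \cite{A}).

\bigskip

{\it Proof of Prop.\ \ref{step1}.}
For a graph $G$ with edge set $E$, consider the space of the points of
$[0,1]^E$ whose support is a matching. It is a cone over the subspace where some
coordinate equals $1$, and this subspace is homeomorphic to $M(G)$. Let $X(G)$
be the pointed space obtained by collapsing this subspace. Then
$X(G)\simeq\Sigma M(G)$ if $E\neq\emptyset$, and $X(G)=S^0$ if $E=\emptyset$.
For an edge $e=uv$, the space $X(G)$ is the reduced mapping cone of the
inclusion
\begin{equation} \label{cone}
X(G-u-v)\hookrightarrow X(G-e),
\end{equation}
and this description is compatible with inclusions of subgraphs.

Identify $\{1,2,3\}$ with the last column of $G_n$ and define the cube $C_n$ by
$C_n(S)=\Sigma^\infty X(G_n-S)$. Put $C_0=p_0$. It suffices to show that
$C_{n+1}\simeq\Sigma TC_n$ for $n\geq0$, because then
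\[ \Sigma\Sigma^\infty M(G_n)\simeq C_n(\emptyset)\simeq
\Sigma^nF(p_0,T^np_0). \]

Let $H$ be $G_{n+1}$ without the two edges inside its last column, and let $C$
be the cube $S\mapsto\Sigma^\infty X(H-S)$. We claim that
$C\simeq\rho_1\rho_2\rho_3C_n=\Sigma\tau C_n$. For $n=0$ both sides are
$[1,1,1]$. For $n\geq1$, the graph $H$ is obtained from $G_n$ by attaching three
pendant edges. If $\tilde G$ is obtained from $G$ by attaching a pendant edge
$v\tilde v$ at $v$, then by (\ref{cone}) the arrow
$X(\tilde G-\tilde v)\to X(\tilde G)$ is the rotation of $X(G-v)\to X(G)$.
Applying this three times proves the claim.

Now put back the edges $12$ and $23$. No matching contains both. So, by
(\ref{cone}), $X(G_{n+1}-S)$ is obtained from $X(H-S)$ by attaching the cone
over $X(H-S-\{1,2\})$ if $S\cap\{1,2\}=\emptyset$, and the cone over
$X(H-S-\{2,3\})$ if $S\cap\{2,3\}=\emptyset$. That is, $C_{n+1}$ is the cofibre
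of $P(C)\vee P'(C)\to C$, which is $\Sigma TC_n$.
\fine

We turn to Prop.\ \ref{step2}. We will follow a cube through its mapping
spectra from a few fixed cubes.

\begin{notation} \rm
$\bullet$ For two cubes $X,B$ we set
\[ \tr{X}{B}=\bigl(F(X,B),\,F(\tau X,B),\,F(\tau^2X,B)\bigr). \]
In such a triple an integer $r\geq0$ stands for $r\Sp$, and $\ep$ stands for
$\Sigma^{-1}\Sp$.

$\bullet$ If $F(Z,C)\simeq\Sigma^{-1}\Sp$, we denote by $C\cup Z$ the cofibre of
a generator $\Sigma^{-1}Z\to C$ of $\pi_{-1}F(Z,C)=\Z$. So there is a cofibre
sequence $C\to C\cup Z\to Z$.
\end{notation}

We will use two rules constantly. The first holds because
$\tau^3\simeq{\rm id}$, the second because $\pi_{-1}\Sp=0$.

\medskip

(R1) If $\tr{X}{B}=(a,b,c)$, then $\tr{X}{\tau B}=(c,a,b)$.

(R2) An entry of $\tr{X}{C\cup Z}$ is the sum of the corresponding entries of
$\tr{X}{C}$ and $\tr{X}{Z}$, provided these are both integers or one of them is
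$0$.

\medskip

From (\ref{hom}) and (\ref{kun}) we obtain the following values, and of course
their mirror images:
\begin{equation} \label{table}
\begin{array}{l}
\tr{p_y}{p_y}=(1,0,\ep),\quad \tr{p_{y-1}}{p_y}=(1,0,0),\quad
\tr{p_{y+1}}{p_y}=(0,0,\ep)\quad\mbox{for all }y,\\[3pt]
\tr{p_y'}{p_y}=(0,0,0)\quad\mbox{for }y=-1,1,2,\\[3pt]
\tr{p_2'}{p_1}=(\ep,0,0),\qquad \tr{g}{p_1}=(0,0,0),\\[3pt]
\tr{p_0}{p_2}=\tr{p_1'}{p_2}=\tr{g}{p_2}=(0,0,1).
\end{array}
\end{equation}

\begin{definition}
Let $B$ be a cube and $y\in\Z$. Let
\[ \theta_y:\pi_0F(p_{y-1},B)\to\pi_{-1}F(p_y,\tau B) \]
be the homomorphism that sends $h:p_{y-1}\to B$ to the composite
\[ \Sigma^{-1}p_y\longrightarrow\Sigma^{-1}[1,1,y]=\tau p_{y-1}
\stackrel{\tau h}{\longrightarrow}\tau B, \]
where the first map is the desuspension of the standard one. We say that $B$ is
$y$-good if $\tr{p_y}{B}=(0,0,\ep)$ and $\theta_y$ is onto. We define
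$\theta'_y$ and $y'$-good in the same way, with $p'_y,p'_{y-1},[y,1,1]$ in place
of $p_y,p_{y-1},[1,1,y]$.
\end{definition}

Note that $\theta_y$ is natural in $B$, and that its target is $\pi_{-1}$ of the
third entry of $\tr{p_y}{B}$. Each of the next lemmas will be used also in its
mirror form.

\begin{lemma} \label{one} {\bf (One column.)}
Let $B$ be a cube and let $y,z\in\Z$ be such that
\[ F(p_y,B)\simeq F(p_z',B)\simeq0,\qquad F(p_{y-1},B)\simeq r\Sp,\qquad
F(p'_{z-1},B)\simeq s\Sp . \]
Then $TB$ is the cofibre of a map $\Sigma^{-1}(rp_y\vee sp'_z)\to\tau B$ whose
components are the images under $\theta_y$ and $\theta'_z$ of arbitrarily chosen
bases of their domains. In particular:

i) if $B$ is $y$-good and $\theta'_z=0$, then
$TB\simeq(\tau B\cup p_y)\vee(r-1)p_y\vee sp'_z$;

ii) if $y=z\in\{1,2\}$ and $B$ is $y$-good and $y'$-good, then
$TB\simeq B^+\vee(r-1)p_y\vee(s-1)p'_y$, where
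\[ B^+=(\tau B\cup p'_y)\cup p_y\simeq(\tau B\cup p_y)\cup p'_y; \]

iii) if $y=z=0$ and $B$ is $0$-good or $0'$-good, then
$TB\simeq(\tau B\cup p_0)\vee(r+s-1)p_0$.
\end{lemma}

{\it Proof.}
For every $i$ we have
\[ F(x_i,(\tau B)^{12})=F([1,1,i],\tau B)=\Sigma^{-1}F(p_{i-1},B). \]
This vanishes for $i=y+1$. By (\ref{ev}), a basis $h_1,\dots,h_r$ of
$\pi_0F(p_{y-1},B)$ therefore gives an equivalence
$r\Sigma^{-1}x_y\simeq(\tau B)^{12}$. Under it, the counit
$r\Sigma^{-1}[1,1,y]\to\tau B$ has components $\tau h_1,\dots,\tau h_r$. Hence
$P(\tau B)\simeq r\Sigma^{-1}p_y$, and its map to $\tau B$ has components
$\theta_y(h_1),\dots,\theta_y(h_r)$. The same holds for $P'$, and the first
assertion follows.

A null component contributes a wedge summand $p_y$, respectively $p'_z$, to the
cofibre. If $B$ is $y$-good, then $\theta_y$ is a surjection $\Z^r\to\Z$, so we
can choose the basis in such a way that one component is a generator and the
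others are null. This gives i). It also gives ii): since
$\tr{p_y}{p'_y}=\tr{p_y'}{p_y}=(0,0,0)$, attaching one of $p_y,p'_y$ does not
change the mapping spectrum from the other. In iii) the $r+s$ components belong
to the same group $\pi_{-1}F(p_0,\tau B)=\Z$ and generate it. After an
automorphism of $(r+s)p_0$ given by a matrix in $GL_{r+s}(\Z)$, one of them is a
generator and the others are null.
\fine

\begin{lemma} \label{start} {\bf (Starting a family.)}
The cube $p_{y-1}$ is $y$-good, and
$\tr{p_{y-1}}{\tau p_{y-1}\cup p_y}=(0,1,0)$.
\end{lemma}

{\it Proof.}
We have $\tr{p_y}{p_{y-1}}=(0,0,\ep)$, and $\theta_y$ sends the identity of
$p_{y-1}$ to the generator $\Sigma^{-1}p_y\to\Sigma^{-1}[1,1,y]$. So $p_{y-1}$
is $y$-good. Next, $\tr{p_{y-1}}{\tau p_{y-1}}=(\ep,1,0)$ and
$\tr{p_{y-1}}{p_y}=(1,0,0)$. The last two entries of the required triple are
given by (R2). The first one is $0$, because
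$F(p_{y-1},p_y)\to F(p_{y-1},[1,1,y])$ is an equivalence by $(\ast)$.
\fine

\begin{lemma} \label{grow} {\bf (Continuing a family.)}
Let $C$ be a cube with $\tr{p_y}{C}=(\ep,0,0)$, and let $B=C\cup p_y$. Then
$\tr{p_y}{B}=(0,0,\ep)$. If moreover $\pi_{-1}F(p_{y-1},C)=0$, then $B$ is
$y$-good.
\end{lemma}

{\it Proof.}
Recall that $\tr{p_y}{p_y}=(1,0,\ep)$. The attaching map is a generator, so it
induces an equivalence $F(p_y,\Sigma^{-1}p_y)\to F(p_y,C)$. Thus the first entry
of $\tr{p_y}{B}$ is $0$, and the others are given by (R2).

Since $F(p_y,\tau C)\simeq0$, the map $B\to p_y$ induces an isomorphism
\[ \pi_{-1}F(p_y,\tau B)\to\pi_{-1}F(p_y,\tau p_y). \]
If $\pi_{-1}F(p_{y-1},C)=0$, the standard map $h_0:p_{y-1}\to p_y$ lifts to a map
$h:p_{y-1}\to B$. By naturality the isomorphism sends $\theta_y(h)$ to
$\theta_y(h_0)$. This is the desuspension of the composite
$[0,0,y]\to[1,1,y]\to[1,1,y+1]$, which is a generator by $(\ast)$.
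\fine

\begin{lemma} \label{crit} {\bf (A criterion for $\theta_2$.)}
If the second entries of $\tr{p_2'}{B}$ and $\tr{g}{B}$ are $0$, then $\theta_2$
is bijective.
\end{lemma}

{\it Proof.}
The map $\theta_2$ is induced on $\pi_{-1}$ by the composite
\[ F([1,1,2],\tau B)\to F([1,0,2],\tau B)\to F([0,0,2],\tau B). \]
By (\ref{tri}) the fibres of these two maps are
\begin{align*}
F([1,2,2],\tau B)&=\Sigma^{-1}F([0,1,1],B)=\Sigma^{-1}F(\tau p_2',B),\\
F([2,0,2],\tau B)&=\Sigma^{-1}F([1,-1,1],B)=\Sigma^{-1}F(\tau g,B),
\end{align*}
and both vanish.
\fine

{\it Proof of Prop.\ \ref{step2}.}

\underline{The family $A_k$.}
We construct by induction cubes $A_k$ that are $1$-good and $1'$-good, with
$A_0=p_0$ and
\[ \tr{p_0}{A_k}=(w_k,w_{k-1},w_{k-2})\qquad\mbox{for }k\geq1. \]
The cube $p_0$ is $1$-good and $1'$-good by Lemma \ref{start}, and
$F(p_0,p_0)=\Sp=w_0\Sp$.

Given $A_k$, we apply Lemma \ref{one} ii) with $y=z=1$ and $r=s=w_k$. We get the
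formula in a), with $A_{k+1}=C\cup p_1$ and $C=\tau A_k\cup p_1'$. By (R1), (R2)
and (\ref{table}) we have $\tr{p_1}{C}=(\ep,0,0)$. We also have
\[ \tr{p_0}{C}=(w_{k-2}+1,\,w_k,\,w_{k-1}). \]
For $k\geq1$ this follows from (R1) and (R2); for $k=0$ the triple is $(0,1,0)$
and is given by Lemma \ref{start}. Its first entry is an integer, so $A_{k+1}$
is $1$-good by Lemma \ref{grow}. By (R2),
\[ \tr{p_0}{A_{k+1}}=(w_{k-2}+2,\,w_k,\,w_{k-1})=(w_{k+1},w_k,w_{k-1}). \]
Exchanging the roles of $p_1$ and $p_1'$ we see that $A_{k+1}$ is also
$1'$-good.

\medskip

\underline{The family $E_k$.}
Let $E_0=p_{-1}$ and $E_{k+1}=\tau E_k\cup p_0$. By Lemma \ref{start} the cube
$E_0$ is $0$-good. By Lemma \ref{grow} all the $E_k$ are well defined and
$\tr{p_0}{E_k}=(0,0,\ep)$.

We have $\tr{p'_{-1}}{E_0}=(0,0,0)$ and $\tr{p'_{-1}}{p_0}=(1,0,0)$. So every
$\tr{p'_{-1}}{E_k}$ is a triple of integers, and by Lemma \ref{grow} the cube
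$E_k$ is $0'$-good for $k\geq1$. Moreover $\tr{p'_{-1}}{E_1}=(1,0,0)$, while
$\tr{p_{-1}}{E_1}=(0,1,0)$ by Lemma \ref{start}. At each further step both
triples are rotated and increased by $(1,0,0)$. Therefore
\[ \tr{p_{-1}}{E_k}+\tr{p'_{-1}}{E_k}=(w_k,w_{k-1},w_{k-2})
\qquad\mbox{for }k\geq1. \]
For $k=0$ the first entries of the two triples are $1$ and $0$. Hence, for every
$k\geq 0$, Lemma \ref{one} iii) applies to $E_k$ with $r+s=w_k$, and b) follows.

\medskip

\underline{The family $D_k$.}
The first members are
\[ D_0=p_1,\quad D_1=\tau D_0\cup p_2,\quad D_2=\tau D_1,\quad
D_3=\tau D_2\cup p_2',\quad D_4=\tau D_3\cup p_2'. \]
The following table lists the triples $\tr{X}{D_k}$; it also shows, one row after
the other, that these cubes are well defined.
\[
\begin{array}{c|cccccc}
X&p_0&p_1&p_1'&p_2&p_2'&g\\ \hline
D_0&(1,0,0)&(1,0,\ep)&(0,0,0)&(0,0,\ep)&(\ep,0,0)&(0,0,0)\\
D_1&(0,1,1)&(0,1,0)&(0,0,1)&(0,0,\ep)&(0,\ep,0)&(0,0,1)\\
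D_2&(1,0,1)&(0,0,1)&(1,0,0)&(\ep,0,0)&(0,0,\ep)&(1,0,0)\\
D_3&(1,1,1)&(1,0,1)&(1,1,0)&(0,\ep,0)&(0,0,\ep)&(0,1,1)\\
D_4&(1,1,2)&(1,1,1)&(1,1,1)&(0,0,\ep)&(0,0,\ep)&(1,0,2)
\end{array}
\]
The first row is contained in (\ref{table}). The triple $\tr{p_1}{D_1}$ is given
by Lemma \ref{start}, and $\tr{p_2}{D_1}$, $\tr{p_2'}{D_3}$, $\tr{p_2'}{D_4}$ are
given by Lemma \ref{grow}. All the other triples follow from the row above by
(R1), (R2) and (\ref{table}).

We now apply Lemma \ref{one} to $D_0,\dots,D_3$.

$\bullet$ For $D_0$ take $(y,z)=(2,1)$, so $r=s=1$. The cube $D_0$ is $2$-good by
Lemma \ref{start}, and the target of $\theta'_1$ is $0$. Hence
$TD_0\simeq D_1\vee p_1'$.

$\bullet$ For $D_1$ take $(y,z)=(2,2)$, so $r=s=0$. Hence
$TD_1\simeq\tau D_1=D_2$.

$\bullet$ For $D_2$ take $(y,z)=(1,2)$, so $r=s=1$. The second entries of
$\tr{p_2}{D_2}$ and $\tr{g}{D_2}$ are $0$, so $D_2$ is $2'$-good by Lemma
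\ref{crit}. The target of $\theta_1$ is $\pi_{-1}\Sp=0$. Hence
$TD_2\simeq D_3\vee p_1$.

$\bullet$ For $D_3$ take $(y,z)=(2,2)$, so $r=s=1$. Since
$F(p_1',\tau D_2)\simeq0$, the cube $D_3$ is $2'$-good by Lemma \ref{grow}. The
target of $\theta_2$ is $0$. Hence $TD_3\simeq D_4\vee p_2$.

\smallskip

Finally we construct by induction, for $k\geq4$, cubes $D_k$ that are $2$-good
and $2'$-good, such that $\tr{p_1}{D_k}$ and $\tr{p_1'}{D_k}$ are triples of
integers and
\[ \tr{p_0}{D_k}=(w_{k-3},\,w_{k-4},\,w_{k-2}). \]
The cube $D_4$ has these properties: it is $2$-good by Lemma \ref{crit}, it is
$2'$-good by Lemma \ref{grow}, and the rest is in the table.

Let $D_k$ be given. By (\ref{tri}) there is a cofibre sequence
$p_0\to p_1\to p_2$. Since $F(p_2,D_k)\simeq0$, we get
$F(p_1,D_k)\simeq F(p_0,D_k)\simeq w_{k-3}\Sp$, and likewise for $p_1'$. So Lemma
\ref{one} ii), with $y=z=2$ and $r=s=w_{k-3}$, gives the last formula in c), with
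\[ D_{k+1}=C\cup p_2,\qquad C=\tau D_k\cup p_2'. \]
By (R1), (R2) and (\ref{table}), we have $\tr{p_2}{C}=(\ep,0,0)$, and the
triples $\tr{X}{C}$ and $\tr{X}{D_{k+1}}$ consist of integers for $X=p_1,p_1'$.
Thus $D_{k+1}$ is $2$-good by Lemma \ref{grow}, and it is $2'$-good by the mirror
argument. Lastly,
\[ \tr{p_0}{D_{k+1}}=(w_{k-2},\,w_{k-3},\,w_{k-4}+2)=(w_{k-2},\,w_{k-3},\,w_{k-1}), \]
which completes the induction.
\fine

\smallskip

{\bf 2020 Mathematics Subject Classification:} 05E45, 55P15, 05C70.

{\bf Key words:} matching complexes, grid graphs, wedges of spheres.

\end{document}
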